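\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{\bf The number of smooth lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Only finitely many smooth lattice polytopes have at most $n$ lattice points. We show that in each fixed dimension $d\ge2$ the logarithm of their number has order exactly $n^{(d-1)/(d+1)}$. When all dimensions are counted together, the growth is subexponential, but only just: the logarithm is $o(n)$ and has the form $n/(\log n)^{o(1)}$. The subexponential bound comes from a structure theorem for smooth polytopes with few lattice points per facet.
\bigskip

\noindent\textbf{Keywords:} Smooth polytopes, Toric varieties, Asymptotic enumeration, Cayley sums

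\noindent\textbf{2020 Mathematics Subject Classification:} 52B20, 14M25, 05A16
\end{abstract}

\section{Introduction}
Lattice polytopes are the combinatorial counterparts of polarized toric varieties. A $d$-dimensional lattice polytope in $\R^d$ is \emph{smooth} if the primitive edge directions at every vertex form a basis of $\Z^d$. Smooth polytopes with $n$ lattice points correspond to smooth toric varieties embedded in $\mathbb P^{n-1}$ by a complete linear system. They are the subject of well-known conjectures of Oda and B\o gvad.

Let $S_d(n)$ be the number of smooth $d$-polytopes with at most $n$ lattice points, up to affine automorphisms of $\Z^d$, and put $S(n)=\sum_{d\ge1}S_d(n)$. Sturmfels asked whether these numbers are finite. Bogart, Haase, Hering, Lorenz, Nill, Paffenholz, Rote, Santos and Schenck \cite{B+} proved that they are, and gave explicit bounds for polygons. Small cases are classified in \cite{B+,Lu,Ba,HH}; most recently, Haase and Huang \cite{HH} found $S_3(50)=12589$. To our knowledge the rate of growth has remained open.

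For arbitrary lattice polytopes of volume at most $V$, the corresponding question is Arnold's problem \cite{Ar}. There the logarithm of the count has order $V^{(d-1)/(d+1)}$, the upper bound being due to B\'ar\'any and Pach \cite{BP} for $d=2$ and to B\'ar\'any and Vershik \cite{BV} in general. With Pick's formula this bounds $S_2(n)$ from above. For $d\ge3$, however, a polytope without interior lattice points can have far more volume than lattice points. The usual lower bound constructions (see \cite{BY}) also do not preserve smoothness.

We prove (Theorem \ref{T1}) that
\[
\log S_d(n)\asymp n^{(d-1)/(d+1)}\qquad\text{for every fixed } d\ge2 .
\]
For the total count we prove (Theorem \ref{T2}) that
\[
\frac{n}{\exp(C\sqrt{\log\log n})}\le \log S(n)\le \frac{n}{(\log\log n)^{1/2-o(1)}} .
\]
This determines $\log S(n)$ up to a factor $(\log n)^{o(1)}$. We do not close the remaining gap.

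Section \ref{S2} encodes a smooth polytope by a short list of integers and estimates a generating function for Cayley sums. Section \ref{S3} states and proves the main results. It ends with three variants: counting by volume, counting $\mathbb Q$-factorial embeddings, and counting by lattice points on edges. Section \ref{S4} compares the result for $d=3$ with the known classification.

\section{A code and a generating function}\label{S2}
Throughout, $P$ is a smooth $d$-polytope with $n(P)$ lattice points and $d+\rho$ facets. We call $\rho$ its \emph{Picard number}. Lengths are lattice lengths, and an \emph{inner point} of a segment is a point other than its ends. We use the following standard criterion.
\begin{itemize}
\item[$(*)$] A nonempty bounded set defined by finitely many integral linear inequalities is a smooth polytope if, at each of its points, the normal vectors of the tight inequalities form part of a lattice basis.
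\end{itemize}

\subsection{Edges and rows}
Let $u$ be a vertex with primitive edge directions $e_1,\dots,e_d$, and write points as $u+\sum t_ie_i$. Let $\ell_i$ be the length of the $i$-th edge. Let $H_i$ be the facet that contains $u+\ell_ie_i$ but not $u$. By smoothness at $u+\ell_ie_i$, the inequality of $H_i$ is
\begin{equation}\label{facet}
t_i\le \ell_i+\sum_{j\ne i}b_{ij}t_j,\qquad b_{ij}\in\Z,
\end{equation}
and the edge directions at that vertex are $-e_i$ and $e_j+b_{ij}e_i$ for $j\ne i$.

Put $r_{ij}=\ell_i+b_{ij}$. This is nonnegative because $u+e_j\in P$. Let $E$ be the $i$-th edge and $G$ the $2$-face spanned by $e_i,e_j$. The lattice line next to $E$ in the plane of $G$ meets $G$ in the segment
\[
[\,u+e_j,\ u+e_j+r_{ij}e_i\,],
\]
which ends on $H_i$. We call this segment the \emph{row} of $(E,G)$.

\begin{lem}\label{local}
\begin{enumerate}
\item[\rm(1)] A lattice point in the relative interior of a $2$-face is an inner point of the rows of at most six pairs $(E,G)$.
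\item[\rm(2)] For $i\ne j$, we have $u+e_i+e_j\notin P$ if and only if $\ell_i=\ell_j=1$ and $H_i=H_j$.
\item[\rm(3)] Let $E'$ be an edge of length at least $2$. Consider the pairs $(E,G)$ whose row is $E'$ and for which $E$ has length $1$. The facet containing $E$ but not $G$ is the same for all these pairs.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The point $x$ determines $G$. Take two of the edges in question, with primitive directions $e,e'$. Since $x\pm e\in G$ and $x$ has lattice distance $1$ from the second edge, we have $|\det(e,e')|\le1$ in the lattice of $G$. Nonparallel directions are therefore distinct and nonzero modulo $2$. So there are at most three directions, each with at most two edges.

(2) The point lies outside $P$ exactly when $r_{ij}=0$, that is, when $u+e_j\in H_i$. This holds exactly when $\ell_j=1$ and $H_j=H_i$. By symmetry it also implies $\ell_i=1$.

(3) Let $E'$ be the first edge at $u$. For a pair as in the statement, $G=\conv(E\cup E')$. Hence the other edge of $G$ at $u$, say the $i$-th, has $\ell_i=1$ and $r_{1i}=1$, and the facet in question is $H_i$.

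Suppose that two pairs give indices $i,j$ with $H_i\ne H_j$. By (2), $z=u+e_i+e_j$ lies in $P$. On the plane spanned by $e_i,e_j$, the inequality of $H_1$ reads $(\ell_1-1)(t_i+t_j)\le\ell_1$. This forces $\ell_1=2$, $z\in H_1$ and $r_{ij}=r_{ji}=1$. Thus $z$ lies on $H_1,H_i,H_j$. These facets are distinct, since $H_1$ contains neither $u+e_i$ nor $u+e_j$. The point $z$ also lies on $d-2$ facets through $u$. It is therefore on $d+1$ facets, which is impossible.
\end{proof}

Call two directions $e_i,e_j$ at $u$ \emph{equivalent} if $i=j$ or $u+e_i+e_j\notin P$. By (2) this is an equivalence relation. If $I$ is a class with $|I|\ge2$, then the common facet $H_i$ $(i\in I)$ has the inequality
\begin{equation}\label{class}
\sum_{i\in I}t_i\le 1+\sum_{j\notin I}a_jt_j,\qquad a_j=r_{ij}-1\ge0 .
\end{equation}
We call $I$ \emph{flat} if all $a_j$ vanish.

\subsection{The code}
Put $P$ in \emph{standard position}: the origin is a vertex, and its edge directions are the standard basis. As in the theory of $h$-vectors \cite{Mc}, we orient the edges by a linear order. We use the lexicographic order of $\R^d$, so that $0$ is the lowest vertex.

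Call the $\rho$ facets not containing $0$ \emph{outer}. Let $w_F$ be the lowest vertex of an outer facet $F$. The $d-1$ edges of $F$ at $w_F$ go up. Since $w_F\ne0$, the remaining edge $E_F$ goes down, to a vertex $u_F$. In particular $w_F$ determines $F$, so $P$ has at least $\rho+1$ vertices.

List the facets through $0$ first, and then the outer facets in increasing order of $w_F$. Every facet through $u_F$ is earlier than $F$. Hence $F$ is the latest facet through $w_F$.

\begin{lem}\label{share}
Let $x\in P$ and $j\ge0$. There are at most $j+1$ outer facets $F$ such that $x$ and $w_F$ lie in a common face of $F$ of dimension at most $j$. Consequently $\rho d\le 2n(P)$.
\end{lem}
\begin{proof}
Such a face lies on at least $d-j$ facets, none of them later than $F$. As $x$ lies on at most $d$ facets, $F$ is among the $j+1$ latest facets through $x$. For the last assertion, take $j=1$ and count, for each $F$, the point $w_F$ and the next lattice point on each of its $d-1$ upward edges.
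\end{proof}

\begin{prop}\label{code}
Let $N=\rho d\le2n$. There are at most $(30n/N)^{2N}$ classes of smooth $d$-polytopes with Picard number $\rho$ and at most $n$ lattice points.
\end{prop}
\begin{proof}
Put $P$ in standard position and list its vertices as $x_1<x_2<\cdots$. Number the edges at each vertex by the lexicographic order of their primitive directions. For each outer facet $F$, record the pair $(h,i)$ for which $u_F=x_h$ and $E_F$ is the $i$-th edge at $x_h$. With this pair record the $d$ numbers $\ell_i$ and $r_{ij}$ $(j\ne i)$ at $x_h$. These data form the \emph{code} of $P$. By \eqref{facet}, the code and the tangent cone at $u_F$ determine the inequality of $F$.

We first show that the code determines $P$. Let $P'$ have the same code, and suppose that the first $t$ vertices and their tangent cones agree. This is true for $t=1$. If one polytope has only $t$ vertices, then it is both the convex hull of these vertices and the intersection of these cones, so $P=P'$.

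Otherwise we may assume $x_{t+1}\le x'_{t+1}$. Each outer facet $F$ of $P$ through $x_{t+1}$ has $u_F<w_F\le x_{t+1}$. So all $d$ facet inequalities of $P$ at $x_{t+1}$ are facet inequalities of $P'$. Take an edge $[x_h,x_{t+1}]$ of $P$ with $h\le t$. The edge of $P'$ leaving $x_h$ in the same direction must end at a vertex $y\in(x_h,x_{t+1}]$. This vertex is not among $x_1,\dots,x_t$, so $x'_{t+1}\le y\le x_{t+1}$. Hence $x'_{t+1}=x_{t+1}$, with the same tangent cone. By induction $P=P'$.

We now count codes. The $N$ recorded numbers are the lengths of the edges $E_F$ and of their rows. We claim that a lattice point $x$ is an inner point of at most six of these segments. Such an $x$ lies in the relative interior of a $2$-face or of an edge. In the first case the claim follows from Lemma \ref{local}(1), because $E_F$ determines $F$. In the second case let $E$ be the edge. A segment belonging to $F$ with inner point $x$ lies in $E$, and its upper end is on $F$ while $x$ is not. So $F$ is the facet that contains the upper end of $E$ but not $E$. The $d$ segments belonging to this $F$ lie on different lines, so there is only one such segment.

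The recorded numbers therefore have sum at most $N+6n\le8n$. The number of codes is at most
\[
\binom{nd}{\rho}\binom{10n}{N}\le\Big(\frac{3d^2n}{N}\Big)^{\rho}\Big(\frac{30n}{N}\Big)^{N}\le\Big(\frac{30n}{N}\Big)^{2N},
\]
where we used $30n/N\ge15$ and $d^2\le10\cdot15^{d-1}$.
\end{proof}

The bound increases with $N$ for $N\le2n$. Summing over $\rho,d<n$, we already obtain
\begin{equation}\label{exp}
S(n)\le\exp(O(n)).
\end{equation}

\subsection{The generating function of Cayley sums}
Let $\varepsilon_0=0$ and let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\R^k$. The \emph{Cayley sum} of lattice polytopes $P_0,\dots,P_k\subset\R^m$ is the convex hull of the sets $P_i\times\{\varepsilon_i\}$. It has $\sum n(P_i)$ lattice points. The next lemma is the familiar description of toric projective bundles (cf.\ \cite{DDP}); we include a proof. A point counts as a smooth polytope with Picard number $0$.

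\begin{lem}\label{cayley}
\begin{enumerate}
\item[\rm(1)] A Cayley sum of smooth polytopes with a common normal fan is smooth.
\item[\rm(2)] If $P$ has a flat class of size $k$, then $P$ is equivalent to a Cayley sum of $k+1$ smooth $(d-k)$-polytopes with a common normal fan and Picard number $\rho-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $P_i=\{x:\langle \nu,x\rangle\ge\beta_{\nu,i}\}$, where $\nu$ runs over the primitive ray generators of the fan. With $\tau_0=1-\tau_1-\dots-\tau_k$, the Cayley sum is given by $\tau_i\ge0$ and $\langle\nu,x\rangle\ge\sum_i\tau_i\beta_{\nu,i}$. Each slice $\sum\tau_iP_i$ has the given normal fan, so $(*)$ applies.

(2) By \eqref{class}, the coordinates $(t_i)_{i\in I}$ map $P$ onto the unit $k$-simplex, whose $k+1$ facets pull back to facets of $P$. Call these facets special. Every vertex of $P$ is a lattice point and so maps to a vertex of the simplex. Thus $P$ is the Cayley sum of the fibres $P_i$ over these vertices, which are faces of dimension $d-k$.

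Each vertex of $P$ lies on $k$ special facets and $d-k$ others. These others cut out a $k$-dimensional face. It has at least $k+1$ vertices and at most one in each $P_i$, hence exactly one in each. So the same sets of nonspecial facets define the vertices of every $P_i$, and the normal fans agree. They have $d+\rho-(k+1)$ rays.
\end{proof}

Cayley sums over a fixed fan correspond to multisets. As with integer partitions, or with Newton polygons in \cite{Ha}, we count them by estimating the logarithm of an infinite product near $1$.

\begin{prop}\label{gf}
Let $\Sigma$ be the normal fan of a smooth polytope with Picard number $r$, and let $n\ge2^{r+3}$. The Cayley sums of lattice polytopes with normal fan $\Sigma$ that have at most $n$ lattice points fall into at most $\exp(3n^{1-1/(r+3)})$ classes.
\end{prop}
\begin{proof}
Let $a(j)$ be the number of translation classes of lattice polytopes with normal fan $\Sigma$ and $j$ lattice points. Fix one polytope with this fan in standard position, and transfer its order of facets and its edges $E_F$ to all the others. Translate each so that the vertex corresponding to $0$ is the origin. The position of $F$ is determined by the earlier facets, which fix $u_F$, and by the length of $E_F$. The $r$ edges $E_F$ contain at most $j$ inner lattice points in total. Hence $a(j)\le\binom{j+r}{r}$.

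Translating or permuting the summands does not change the class of a Cayley sum. Multisets of translation classes, weighted by their total number of lattice points, have the generating function
\[
f(x)=\prod_{j\ge1}(1-x^j)^{-a(j)} .
\]
For $0<x<1$ we have
\[
\log f(x)\le\frac1{1-x}\sum_{j\ge1}\binom{j+r}{r}x^j\le(1-x)^{-r-2}.
\]
The required number is at most $x^{-n}f(x)$. Take $1-x=n^{-1/(r+3)}\le1/2$ and use $-\log x\le2(1-x)$.
\end{proof}

\section{The rate of growth}\label{S3}
\subsection{Main results}
The letter $C$ denotes positive absolute constants, and $c_d,C_d$ denote positive constants depending only on $d$. Their values may change from one occurrence to the next.

\begin{thm}\label{T1}
For every $d\ge2$ and all sufficiently large $n$,
\[
c_d\,n^{(d-1)/(d+1)}\le\log S_d(n)\le C_d\,n^{(d-1)/(d+1)} .
\]
\end{thm}

\begin{thm}\label{T2}
For all sufficiently large $n$,
\[
n\exp\big(-C\sqrt{\log\log n}\big)\le\log S(n)\le Cn\,\frac{(\log\log\log n)^{3/2}}{(\log\log n)^{1/2}} .
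\]
\end{thm}

To pass from \eqref{exp} to the upper bound of Theorem \ref{T2}, we must understand when $\rho d$ is comparable to $n(P)$. A structure theorem in the range $n(P)\le3d-4$ is due to Balletti \cite{Ba}. The following one holds for all smooth polytopes.

\begin{thm}\label{T3}
Let $P$ be a smooth $d$-polytope with Picard number $\rho$, and put $K=n(P)/(\rho d)$.
\begin{enumerate}
\item[\rm(1)] If $d>200K$, then $P$ is equivalent to a Cayley sum of smooth polytopes of dimension at most $26K$, with a common normal fan and Picard number $\rho-1$. One of the summands has at most $2K\rho$ lattice points.
\item[\rm(2)] In all cases, $\log\rho\le CK^2\log(K+2)$.
\end{enumerate}
\end{thm}

The proofs use four published results.
\begin{itemize}
\item[(A)] A lattice polytope in $\R^m$ with at most $n$ lattice points has at most $(3m)^{5m}n^{(m-1)/(m+1)}$ vertices. This extension of Andrews' theorem is proved in \cite{A+}, with the number of nonvertex lattice points in place of $n$. When that number is zero, there are at most $2^m$ vertices.
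\item[(B)] A lattice $d$-polytope with $k\ge1$ interior lattice points has volume at most $C_dk$ \cite{LZ}.
\item[(C)] There are at most $\exp(C_dV^{(d-1)/(d+1)})$ classes of lattice $d$-polytopes of volume at most $V$ \cite{BV}.
\item[(D)] A convex body in $\R^d$ without interior lattice points has lattice width at most $C_d$. This is Khinchin's flatness theorem; see \cite{KL}.
\end{itemize}

\subsection{Proof of Theorem \ref{T1}}
One construction gives both lower bounds. Polytopes modelled on a paraboloid are the usual source of many vertices, and independent changes at the vertices are the usual source of many polytopes (cf.\ \cite{Ar,BY}). To keep everything smooth, we arrange the facet normals along the Freudenthal triangulation and chisel the vertices as in \cite{Br}.

\begin{prop}\label{many}
Let $s,R\ge1$ and $k\ge0$ be integers. Put
\[
T=sR,\qquad v=s!\,R^s,\qquad M=16\cdot21^s\,T^{s+2}.
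\]
If $n\ge(k+1)M$, then $S_{s+1+k}(n)\ge2^{(k+1)v}\,n^{-(s+k+2)}$.
\end{prop}
\begin{proof}
\emph{A smooth polytope with many vertices.} For $p\in\{0,\dots,R\}^s$ put $p_0=0$, and define
\[
q(p)=\sum_{0\le i<j\le s}(p_i-p_j)^2,\qquad \varphi(x)=\max_p\big(\langle p,x\rangle-q(p)\big)\quad(x\in\R^s).
\]
Let $A(x)$ be the set of maximizers. We describe it by discrete midpoint convexity (cf.\ \cite{Mu}). Given $p,p'\in A(x)$, round $(p+p')/2$ up and down to $p^+$ and $p^-$. The integers $p_i^+-p_j^+$ and $p_i^--p_j^-$ differ by at most $1$, and have the same sum as $p_i-p_j$ and $p_i'-p_j'$. Hence $q(p^+)+q(p^-)\le q(p)+q(p')$. Maximality forces equality, so $p_i-p_j$ and $p'_i-p'_j$ differ by at most $1$ for all $0\le i<j\le s$. This means that $p-p'\in\pm\{0,1\}^s$. Therefore $A(x)$ is a chain whose successive differences are indicator vectors of disjoint nonempty sets.

Changing one coordinate of $p$ by $1$, within $\{0,\dots,R\}$, changes $q$ by less than $2T$. So if $|x_i|\ge2T$, then $p_i$ is constant on $A(x)$, equal to $0$ or $R$.

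Now let
\[
Q=\{(x,y):x\in[-2T,2T]^s,\ \varphi(x)\le y\le3T^2\}.
\]
On this cube $0\le\varphi\le2T^2$. At a point $(x,\varphi(x))$, the tight inequalities have normals $(-p,1)$ for $p\in A(x)$ and, up to sign, the $i$-th unit vector for each $i$ with $|x_i|=2T$. By the last two paragraphs these form part of a lattice basis. At all other points this is clear. Hence $Q$ is smooth by $(*)$.

The sets $\conv A(x)$ are the cells of a regular subdivision of $[0,R]^s$. Its full-dimensional cells are unimodular simplices, so there are $v$ of them. Each comes from a point $x$ with all $|x_i|<2T$, and gives a vertex $(x,\varphi(x))$. So $Q$ has at least $v$ vertices. Moreover $5Q$ lies in $[-10T,10T]^s\times[0,15T^2]$, so $n(5Q)\le M$.

\emph{Many polytopes with one normal fan.} For a vertex $u$ of $5Q$ let $\lambda_u=\sum t_i$, in the coordinates at $u$. Then $\lambda_u\ge0$ on $5Q$, and $\lambda_u\ge5$ at every other vertex. For a function $c$ from the vertices to $\{1,2\}$, put
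\[
Q_c=\{z\in5Q:\lambda_u(z)\ge c(u)\text{ for all }u\}.
\]
All edges of $5Q$ have length at least $5$. So a point $z\in5Q$ with $\lambda_u(z)\le2$ equals $\frac35u+\frac25z'$ for some $z'\in5Q$. Such a point lies only on facets of $5Q$ through $u$, and has $\lambda_{u'}(z)\ge3$ for $u'\ne u$. Hence $Q_c$ is smooth by $(*)$. Its vertices are the points $u+c(u)e_i$, and their normal cones do not depend on $c$.

\emph{Cayley sums.} By Lemma \ref{cayley}(1), the Cayley sums of $Q_{c_0},\dots,Q_{c_k}$ give at least $2^{(k+1)v}$ distinct smooth polytopes in $\R^{s+1+k}$, each with at most $n$ lattice points. They all contain the one with $c_0=\dots=c_k\equiv2$, so they share $s+k+2$ affinely independent lattice points. An equivalence from any of them onto a given polytope is determined by the images of these points. Hence each class contains at most $n^{s+k+2}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
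For the lower bound, apply Proposition \ref{many} with $s=d-1$, $k=0$ and the largest $R$ for which $M\le n$. Then $v\ge c_dn^{(d-1)/(d+1)}$.

For the upper bound, (B) and (C) handle the polytopes with an interior lattice point. If $P$ has none, then by (D) its vertices lie on at most $C_d$ parallel lattice hyperplanes. Apply (A) to the convex hull of the vertices in each hyperplane. This shows that $P$ has at most $C_dn^{(d-2)/d}$ vertices, and so $\rho\le C_dn^{(d-2)/d}$. By Proposition \ref{code} there are at most $\exp(C_dn^{(d-2)/d}\log n)$ such classes. This suffices because $(d-2)/d<(d-1)/(d+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{share} gives $K\ge1/2$.

(1) Suppose that $d>200K$, so that $d>100$. Each unordered pair of inequivalent upward directions $e_i,e_j$ at $w_F$ gives a lattice point $w_F+e_i+e_j$ in a $2$-face of $F$ through $w_F$. By Lemma \ref{share}, the number of such pairs, summed over all outer $F$, is at most $3n(P)=3K\rho d$. So at least $\rho/2$ outer facets have at most $6Kd$ such pairs. Call these facets \emph{sparse}.

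For a sparse $F$, let $I_F$ be a class at $w_F$ containing the largest number $k$ of upward directions. Every upward direction is inequivalent to at least $d-1-k$ others. Hence $(d-1)(d-1-k)\le12Kd$, and therefore
\[
d-k\le26K,\qquad k\ge0.87d,\qquad\binom k2\ge\frac{d^2}3 .
\]
If some $I_F$ is flat, then Lemma \ref{cayley}(2) gives the required Cayley sum. It has at least $d/2$ summands, so one of them has at most $2n(P)/d=2K\rho$ lattice points.

Suppose that no $I_F$ is flat. For each sparse $F$, choose $j\notin I_F$ with $a=a_j\ge1$ in \eqref{class}, and write $w=w_F$. For upward directions $i<i'$ in $I_F$, the polytope $P$ contains the segment
\begin{equation}\label{seg}
[\,w+e_j+(1+a)e_i,\ w+e_j+(1+a)e_{i'}\,].
\end{equation}
Assign to $F$ the inner lattice point $z=w+e_j+e_i+ae_{i'}$ of this segment. In this way each sparse facet receives at least $d^2/3$ distinct points. We claim that a given $z$ is assigned to at most ten facets.

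If $e_j$ is upward, then $z$ lies in a $3$-face of $F$ through $w_F$. By Lemma \ref{share} this happens for at most four facets.

If $e_j$ is downward, let $E=[w+e_i,w+e_{i'}]$, which is an edge of length $1$. Let $G$ be the $2$-face spanned at $w+e_i$ by the edge directions $e_{i'}-e_i$ and $e_j+ae_i$. Then \eqref{seg} is the row of $(E,G)$, and $F$ is the facet containing $E$ but not $G$. If $z$ is in the relative interior of a $2$-face, Lemma \ref{local}(1) leaves at most six choices of $F$. Otherwise $z$ is an inner point of an edge $E'$, and the row equals $E'$. Then Lemma \ref{local}(3) leaves only one choice. This proves the claim.

It follows that $\rho d^2/6\le10n(P)=10K\rho d$. Thus $d\le60K$, a contradiction.

(2) We may assume $\rho\ge2$. There is a smooth polytope of dimension $m$, with $1\le m\le200K$, that has at least $\rho$ vertices and at most $200K^2\rho$ lattice points. Indeed, take $P$ itself if $d\le200K$, and otherwise take the summand given by (1). Applying (A) to it, we get
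\[
\rho^{2/(m+1)}\le200K^2(3m)^{5m}.
\]
Taking logarithms gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $n$ be large and put $L=\log\log n$.

For the lower bound, apply Proposition \ref{many} with
\[
s=\lceil\sqrt L\,\rceil,\qquad R=\lceil 3(4\log n)^{1/s}/s\rceil,\qquad k+1=\lfloor n/M\rfloor .
\]
Then $v\ge(T/3)^s\ge4\log n$ and $T\le4(4\log n)^{1/s}$. Hence $M\le\exp(C\sqrt L)\log n$, and in particular $k\ge s$. We obtain
\[
\log S(n)\ge(4\log2-2)(k+1)\log n\ge n\exp(-C\sqrt L).
\]

For the upper bound, put $\delta=C_1(\log L/L)^{1/2}$, where $C_1\ge1$ is a large absolute constant. By Proposition \ref{code}, the polytopes with $n(P)\le n$ and $\rho d\le\delta n$ form at most
\[
n^2(30/\delta)^{2\delta n}\le\exp\big(Cn(\log L)^{3/2}L^{-1/2}\big)
\]
classes.

Every remaining polytope has $K<1/\delta\le\sqrt L$. If $C_1$ is large enough, Theorem \ref{T3}(2) gives $\log\rho\le L/2$, that is, $\rho\le\sqrt{\log n}$. Then $d>\delta n/\sqrt{\log n}>200K$. By Theorem \ref{T3}(1), the polytope is a Cayley sum over the normal fan of a smooth polytope with Picard number $\rho-1$ and at most $2K\rho\le\log n$ lattice points. By \eqref{exp} there are $n^{O(1)}$ such fans up to equivalence. Since $\rho+2\le2\sqrt{\log n}$, Proposition \ref{gf} shows that each fan contributes at most
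\[
\exp\Big(3n\exp\big(-\tfrac12\sqrt{\log n}\big)\Big)
\]
classes. Their total is smaller than the previous bound.
\end{proof}

\subsection{Some variants}
In this subsection $d\ge2$ is fixed, and implied constants may depend on $d$.

\subsubsection{Counting by volume}
The polytopes $Q_c$ in Proposition \ref{many} have volume at most $M$. Together with (C), this solves Arnold's problem for smooth polytopes: \emph{the logarithm of the number of classes of smooth $d$-polytopes of volume at most $V$ has order $V^{(d-1)/(d+1)}$.}

\subsubsection{$\mathbb Q$-factorial embeddings}
A lattice polytope $P$ is \emph{very ample} if, for each vertex $u$, the polytope $P-u$ contains the Hilbert basis of the cone it generates. Simple very ample polytopes correspond to $\mathbb Q$-factorial toric varieties embedded by complete linear systems. They include the smooth polytopes, and \cite[Theorem 1]{B+} proves finiteness for them. We show that \emph{Theorem \ref{T1} also holds for simple very ample polytopes.}

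Let $P$ be such a polytope with $n(P)\le n$. Let $0$ be a vertex, and let $\mu$ be the index of the sublattice spanned by its primitive edge directions $e_1,\dots,e_d$. We claim that $\mu\le n^{O(1)}$. We follow the induction on $d$ in \cite{B+}, adding the theorem of Cook, Fonlupt and Schrijver \cite{CFS}: each lattice point of a pointed rational $d$-cone is a nonnegative integer combination of at most $2d-1$ elements of its Hilbert basis.

In dimension $1$ we have $\mu=1$. If $\conv(0,e_1,\dots,e_d)$ has an interior lattice point, the claim follows from (B). Otherwise let $\mu'\le n^{O(1)}$ bound the corresponding indices for the facets through $0$, which are again simple and very ample. Every nonzero lattice point $\sum t_ie_i$ of the cone then has $\sum t_i\ge1/\mu'$. Write each of the $\mu$ lattice points with $0\le t_i<1$ in terms of at most $2d-1$ Hilbert basis elements. The coefficients are less than $d\mu'$, and the Hilbert basis has at most $n$ elements. Hence $\mu\le(nd\mu')^{2d-1}$, as claimed.

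In the coordinates $t_i$ there are thus $n^{O(1)}$ possibilities for the lattice. Once the lattice is fixed, the reconstruction in Proposition \ref{code} uses only that $P$ is simple. The numbers $b_{ij}$ in \eqref{facet} are now rational. If $e$ is the primitive direction of the edge that $H_i$ cuts from the $2$-face spanned by $e_i,e_j$, then $b_{ij}=\det(e,e_j)/\det(e_i,e)$ in the lattice of that face. In absolute value both determinants are at most twice its area, and so at most $2n$ by Pick's formula. There are therefore $n^{O(\rho)}$ codes for each $\rho$. This is all that the upper bound in Theorem \ref{T1} needs.

\subsubsection{Lattice points on edges}
By \cite[Theorem 3]{B+}, finiteness persists when only the lattice points on edges are bounded. Here the growth is exponential: \emph{the logarithm of the number of classes of smooth $d$-polytopes with at most $n$ lattice points on their edges has order $n$.}

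In a smooth polygon with $k$ edges, the $k$ numbers $b_{ij}$, one for each edge, have sum $3k-12$ \cite[Section 2.5]{Fu}. So its rows have total length at most four times its number of boundary lattice points. Each point of $P$ lies on at most $d^2$ two-dimensional faces. Hence the code consists of a subset of a set of size $nd$ and of at most $nd$ nonnegative integers with sum $O(n)$. This gives the upper bound.

For the lower bound, take the Minkowski sum of $[0,(0,1)]$ and the segments $[0,c_j(1,j)]$, where $1\le j\le k$ and $c_j\in\{1,2\}$. Multiply it by the unit $(d-2)$-simplex. These $2^k$ polytopes are smooth. Each has $O(k)$ lattice points on its edges and $k^{O(1)}$ in total. As in Proposition \ref{many}, each class contains at most $k^{O(1)}$ of them.

\section{Numerical observation}\label{S4}
Summing the entries of \cite[Table 1]{HH} gives the following values.
\begin{center}
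\begin{tabular}{|c||c|c|c|c|c|}\hline
$n$ & 10 & 20 & 30 & 40 & 50\\ \hline\hline
$S_3(n)$ & 16 & 247 & 1224 & 4206 & 12589\\ \hline
$\log S_3(n)/\sqrt n$ & 0.88 & 1.23 & 1.30 & 1.32 & 1.34\\ \hline
\end{tabular}
\end{center}
Theorem \ref{T1} shows that the ratio in the last row stays between two positive constants, and it already varies slowly in this range. Our argument does not show that it converges.

\end{document}
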